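\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bmu}{\bar{\mu}}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar cascades and random homeomorphisms]{Statistically self-similar cascades and random homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Fourier dimension, and the whole Fourier spectrum, of statistically self-similar measures in $\R^d$, with no balance, moment or separation condition. For bounded branching it is the minimum of an explicit exponent and the corresponding dimension of the mean measure. For non-overlapping constructions on the line, the mean measure drops out when the law of the contraction ratios is Rajchman or charges no set of dimension zero. This gives explicit Fourier dimensions for Dubins--Freedman random homeomorphisms with random subdivision points.
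\end{abstract}
\subjclass[2020]{Primary 60G57, 42A61; Secondary 28A80, 46B09, 60J80}
\keywords{Multiplicative cascades; Fourier dimension; Fourier spectrum; Random homeomorphisms; Branching random walks}
\maketitle

\section{Introduction}

The Mandelbrot--Kahane problem asks for the optimal polynomial decay of the Fourier transform of a multiplicative cascade. For canonical cascades with sufficiently integrable weights, it was solved independently by Chen--Han--Qiu--Wang \cite{CHQW24} and Chen--Li--Suomala \cite{CLS}; see also Lin--Qiu--Tan \cite{LQT}. On the cube $[0,1]^d$, the answer in \cite{CLS} is the minimum of $2$ and the correlation dimension.

Chen, Han, Qiu and Wang \cite{CHQW} then treated the dyadic microcanonical cascade. For positive non-constant weights with $W_1+W_2=1$ and $\E W_1=\E W_2=1/2$, they proved that the Fourier dimension is $-\log_2\E[W_1^2+W_2^2]$. The most general result on the interval that we know of is due to Cai, Cheng, Fang, Li, Qu and Xiao \cite{Cai}. It covers dyadic weights with $\E W_1=\E W_2=1/2$ under the Kahane--Peyri\`ere condition alone. Fang \cite{Fang} announced the analogue for canonical $b$-adic cascades on cubes.

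These results concern a fixed grid, and their proofs use that the mean of the cascade is Lebesgue measure. Both features are absent from the random homeomorphisms of Dubins and Freedman \cite{DF}, of which the model in \cite{CHQW} is a special case. For instance, the inverse of the homeomorphism studied in \cite{CHQW} is built on a random grid. We solve the problem in the setting of statistically self-similar measures (see \cite{MW,AP}), which contains all these models. For Fourier analysis of constructions with randomly perturbed translations, see Bluhm \cite{Bluhm} and B\'ar\'any--Rams \cite{BR}.

\subsection{Statement of the main results}

Fix a non-empty compact set $K\subset\R^d$. Let $(W_i,S_i)_{i\ge1}$ be a random sequence, with arbitrary joint law, of weights $W_i\ge0$ and similarities $S_i$ of ratios $r_i\in(0,1)$, such that
\[
S_i(K)\subset K,\qquad \E\sum_i W_i=1 .
\]
Writing $S\nu$ for the image of a measure $\nu$ under $S$, the associated cascade measure (see \S\ref{sec-construct}) satisfies
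\[
\mu=\sum_i W_i\,S_i\mu^{(i)},
\]
where the $\mu^{(i)}$ are independent copies of $\mu$, independent of $(W_i,S_i)_i$. We always assume that the cascade is \emph{non-degenerate}, that is, $\E\mu(K)=1$. This is automatic in the microcanonical case $\sum_iW_i=1$. We say that the \emph{branching is bounded} if $\#\{i:W_i>0\}$ is bounded by a constant. Put
\[
\bmu=\E\mu,\qquad \mu_1=\sum_iW_i\,S_i\bmu .
\]
The mean $\bmu$ is the unique probability measure on $K$ with $\bmu=\E\sum_iW_iS_i\bmu$. We call $\mu$ \emph{deterministic} if $\mu=\bmu$ a.s.

Let $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(\xi\cdot x)\,d\nu(x)$. For $s>0$ and $2\le p\le\infty$, set
\[
\|\nu\|_{s,p}=\big\|\,|\xi|^{s/2}\,\widehat\nu(\xi)\big\|_{L^p(|\xi|^{-d}d\xi)} .
\]
Fraser's Fourier spectrum \cite{Fraser} is
\[
\dim_F^\theta\nu=\sup\{s>0:\|\nu\|_{s,2/\theta}<\infty\},\qquad 0\le\theta\le1 .
\]
Here and below $\sup\varnothing=0$. The value at $\theta=0$ is the Fourier dimension $\dim_F\nu$, which we do not truncate at $d$. The value at $\theta=1$ is the Sobolev dimension, whose minimum with $d$ is the correlation dimension. Finally, define
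\begin{gather*}
\Phi(q,s)=\E\sum_{i:W_i>0}\big(W_i\,r_i^{-s/2}\big)^q,\\
D=\sup\{s>0:\ \Phi(q,s)<1\text{ for some }q\in(1,2]\}.
\end{gather*}

\begin{theorem}[Fourier dimension and spectrum]\label{main-thm}
Suppose that $\mu$ is not deterministic, and let $\theta\in[0,1]$. If the branching is bounded, then almost surely on $\{\mu\ne0\}$,
\begin{equation}\label{main-formula}
\dim_F^\theta\mu=\min\{\dim_F^\theta\bmu,\ D\}.
\end{equation}
For arbitrary, possibly infinite, branching, almost surely on $\{\mu\neq0\}$ we have $\dim_F^\theta\mu=D_\theta$, where
\[
D_\theta=\sup\big\{s>0:\ \Phi(q,s)<1\text{ and }\E\|\mu_1\|_{s,2/\theta}^q<\infty\text{ for some }q\in(1,2]\big\}.
\]
\end{theorem}

The sets $S_i(K)$ may overlap in any way. On a fixed grid the theorem reads as follows.

\begin{corollary}\label{cor-cube}
Let the $S_i$ be the homotheties of ratio $1/b$ from $[0,1]^d$ onto its $b^d$ subcubes. If $\E W_i=b^{-d}$ for all $i$ and the weights are not a.s.\ constant, then a.s.\ on $\{\mu\ne0\}$,
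\[
\dim_F^\theta\mu=\min\Big\{2+(d-1)\theta,\ \sup_{1<q\le2}\Big(-\frac2q\log_b\E\sum_iW_i^q\Big)_+\Big\}.
\]
If $\E W_i\neq b^{-d}$ for some $i$, then $\dim_F\mu=0$ a.s.\ on $\{\mu\ne0\}$.
\end{corollary}

\begin{remark*}
The case $\theta=0$ contains the formulas on intervals and cubes recalled above, and it identifies the ceiling $2$ of \cite{CLS} as the Fourier dimension of the mean. In the setting of \cite{CHQW}, the supremum is attained at $q=2$ by \cite[Proposition 3.1]{CHQW}.
\end{remark*}

Every self-similar measure with finitely many maps occurs as $\bmu$. Deciding which of these have polynomial Fourier decay is a well-known problem \cite{Varju}, and we do not evaluate $\dim_F\bmu$ in general. Our second result shows that on the line, a small amount of randomness in the ratios removes this term from \eqref{main-formula}.

Call a finite measure on $(0,1)$ \emph{dispersed} if it is Rajchman (its Fourier transform vanishes at infinity), or if it gives mass zero to every Borel set of Hausdorff dimension zero. The \emph{ratio law} of the cascade is $\varrho=\E\sum_iW_i\delta_{r_i}$.

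\begin{theorem}[Random grids]\label{thm-grid}
Let $K=[0,1]$ and let the branching be bounded. Suppose that the maps $S_i$ with $W_i>0$ are increasing and that their images $S_i([0,1])$ have disjoint interiors. If $\varrho$ is dispersed, then $\dim_F\bmu\ge D$. If moreover $\mu$ is not deterministic, then almost surely on $\{\mu\ne0\}$,
\[
\dim_F^\theta\mu=D\quad\text{for all }\theta\in[0,1].
\]
\end{theorem}

\subsection{Dubins--Freedman random homeomorphisms}

Let $(X,Y)$ be a random point of $(0,1)^2$, and take
\[
(W_1,W_2)=(Y,1-Y),\qquad S_1(x)=Xx,\qquad S_2(x)=X+(1-X)x .
\]
Then $F(t)=\mu([0,t])$ is the Dubins--Freedman random homeomorphism with base point $(X,Y)$. Its inverse has base point $(Y,X)$. The main theorem of \cite{CHQW} is the case $X\equiv1/2$, $\E Y=1/2$. In general,
\[
\Phi(q,s)=\E\big[Y^qX^{-qs/2}+(1-Y)^q(1-X)^{-qs/2}\big].
\]

\begin{corollary}\label{cor-DF}
Suppose that $(X,Y)$ is not a.s.\ constant and that $\PP(X\ne Y)>0$. Then almost surely $\dim_F(dF)=\min\{\dim_F\bmu,D\}$. This number equals $D$ if the law of $X$ is dispersed, and also if $\E[Y\,|\,X]=X$. In particular, if $U,U'$ are independent and uniform on $(0,1)$, the base points
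\[
(1/2,U),\qquad (U,1/2),\qquad (U,U')
\]
give the Fourier dimensions $\log_2(3/2)$, $1/2$ and $1/3$, respectively.
\end{corollary}

The first of these three values is due to \cite{CHQW}. One might hope that the formula $\dim_F(dF)=D$ holds whenever $X$ has no atoms. This is false, even for inverses of microcanonical cascades. Let $\mathcal P$ be the compact space of probability laws on $[1/3,2/3]$ that are symmetric about $1/2$, with the weak topology.

\begin{proposition}\label{prop-generic}
There is a dense $G_\delta$ set of non-atomic laws in $\mathcal P$ for which the base point $(X,1/2)$ gives $\dim_F(dF)=0$ almost surely, although $D\ge\log2/\log3$.
\end{proposition}

\subsection{Outline of the proofs}

{\flushleft\it Step 1. Polynomial decay.}
We use the vector-valued martingale method of \cite{CHQW24,CHQW}. A similarity multiplies the norm $\|\cdot\|_{s,p}$ by a scalar, so the method needs no computation of Fourier coefficients.

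\begin{proposition}\label{prop-lower}
Let $s>0$ and $1<q\le2\le p<\infty$. If $\Phi(q,s)<1$ and $\E\|\mu_1\|_{s,p}^q<\infty$, then $\E\|\mu\|_{s,p}^q<\infty$.
\end{proposition}

{\flushleft\it Step 2. Finiteness implies integrability.}
Almost sure decay of a random measure need not pass to its mean, because the implied constant may not be integrable. We show that self-similarity forces integrability. Put
\[
\alpha(s)=\min\{q\ge0:\Phi(q,s)\le1\},\qquad\min\varnothing=\infty .
\]
The set in this definition is closed by Fatou's lemma.

\begin{proposition}\label{prop-upper}
Let $s>0$ and $2\le p\le\infty$, and suppose that $\PP(\mu\ne0,\ \|\mu\|_{s,p}<\infty)>0$. Then:
\begin{itemize}
\item[(a)] $\|\mu\|_{s,p}<\infty$ a.s., and $\alpha(s)>1$;
\item[(b)] $\E\|\mu\|_{s,p}^\gamma<\infty$ for all $0<\gamma<\alpha(s)$;
\item[(c)] if $p=2$ and $\mu$ is not deterministic, then $\alpha(s)\le2$.
\end{itemize}
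\end{proposition}

{\flushleft\it Step 3. Decay of the mean.}
For Theorem~\ref{thm-grid}, we compose $k$ random affine maps in all $k!$ orders. The ratio is unchanged and the translations are distinct. A theorem of Bourgain then gives a super-exponential gain, which beats the exponential cost of rescaling the frequency.

\subsection{Organization of the paper}
Section~\ref{sec-pre} contains the preliminaries. Propositions~\ref{prop-lower} and~\ref{prop-upper} are proved in \S\ref{sec-lower} and \S\ref{sec-upper}, and Theorem~\ref{main-thm} in \S\ref{sec-main}. Section~\ref{sec-mean} proves Theorem~\ref{thm-grid}, and \S\ref{sec-homeo} deals with random homeomorphisms.

\section{Preliminaries}\label{sec-pre}

\subsection{The cascade measure}\label{sec-construct}

Attach an independent copy $(W_i(u),S_i(u))_i$ of the generating sequence to each finite word $u$ over $\N$. Starting from $W_\varnothing=1$ and $S_\varnothing=\mathrm{id}$, set
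\[
W_{ui}=W_uW_i(u),\qquad S_{ui}=S_u\circ S_i(u),
\]
and let $r_u$ be the ratio of $S_u$. Let $\F_n$ be generated by the copies with $|u|<n$. The martingale $Z_n=\sum_{|u|=n}W_u$ has a limit $Z$, and non-degeneracy means $\E Z=1$. A superscript $(u)$ denotes an object built from the subtree rooted at $u$.

Fatou's lemma gives $Z\ge\sum_iW_iZ^{(i)}$, and equality holds a.s.\ because the means agree. So there is a random measure on $\N^\N$ giving mass $W_uZ^{(u)}$ to the cylinder of $u$. The expected integral of $\omega\mapsto r_{\omega|n}$ against it is $(\E\sum_iW_ir_i)^n$, which tends to $0$. Hence $S_{\omega|n}(K)$ decreases to a point for almost every $\omega$, and $\mu$ is defined as the image measure under this coding. We have
\begin{equation}\label{self-sim}
\mu=\sum_{|u|=n}W_u\,S_u\mu^{(u)},\qquad
\mu_n:=\E[\mu\,|\,\F_n]=\sum_{|u|=n}W_u\,S_u\bmu ,
\end{equation}
where the $\mu^{(u)}$, $|u|=n$, are independent copies of $\mu$, independent of $\F_n$. The map $\nu\mapsto\E\sum_iW_iS_i\nu$ contracts the Wasserstein distance between probability measures on $K$ by the factor $\E\sum_iW_ir_i<1$. Thus $\bmu$ is its only fixed point.

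\subsection{The norms}

When $s$ is fixed, we write $T_u=W_ur_u^{-s/2}$. A change of variables and independence give, for every finite signed measure $\nu$ and every $q>0$,
\begin{equation}\label{scaling}
\|W_uS_u\nu\|_{s,p}=T_u\|\nu\|_{s,p},\qquad \E\sum_{|u|=n}T_u^q=\Phi(q,s)^n .
\end{equation}

\begin{lemma}\label{lem-norms}
Let $\nu$ be a finite positive measure on $K$, and let $s>0$ and $2\le p\le\infty$. With constants independent of $\nu$, we have $\nu(K)\lesssim\|\nu\|_{s,p}$, and:
\begin{itemize}
\item[(i)] $\|\nu\|_{s',p'}\lesssim\|\nu\|_{s,p}$ if $0<s'<s$ and $2\le p'\le p$;
\item[(ii)] $\|\nu\|_{s',\infty}\lesssim\|\nu\|_{s,p}$ if $p<\infty$ and $s'=s-2d/p>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\widehat\nu|\ge\nu(K)/2$ on a ball around $0$ that depends only on $K$. Hence $\sup|\widehat\nu|=\nu(K)\lesssim\|\nu\|_{s,p}$. This controls the region $|\xi|\le1$ in (i), and H\"older's inequality controls the region $|\xi|>1$.

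In (ii), the function $g=(1+|\xi|)^{s'/2}|\widehat\nu|$ therefore has $L^p(d\xi)$ norm $\lesssim\|\nu\|_{s,p}$. Take $\chi\in C_c^\infty$ equal to $1$ on $K$. From $\widehat\nu=\widehat\nu*\widehat\chi$ we get $g\le g*\big((1+|\xi|)^{s'/2}|\widehat\chi|\big)$, and H\"older's inequality bounds $\sup g$.
\end{proof}

\section{Polynomial Fourier decay}\label{sec-lower}

For $1<q\le2\le p<\infty$, the space $L^p$ has type $q$ (see \cite[\S9.2]{LT}). That is, independent centered $L^p$-valued random variables $V_1,\dots,V_k$ satisfy
\begin{equation}\label{type}
\E\Big\|\sum_jV_j\Big\|^q\le C_{p,q}\sum_j\E\|V_j\|^q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Write $\|\cdot\|=\|\cdot\|_{s,p}$. Since $\bmu=\E\mu_1$, we have $\|\bmu\|\le\E\|\mu_1\|<\infty$. So $\Delta=\mu_1-\bmu$ is centered and $\E\|\Delta\|^q<\infty$. By \eqref{self-sim},
\[
\mu_{n+1}-\mu_n=\sum_{|u|=n}W_u\,S_u\Delta^{(u)} .
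\]
The series converges a.s.\ in total variation. Given $\F_n$, its terms are independent and centered. Apply \eqref{type} conditionally to its partial sums, and then use Fatou's lemma and \eqref{scaling}. This gives
\[
\E\|\mu_{n+1}-\mu_n\|^q\le C_{p,q}\,\Phi(q,s)^n\,\E\|\Delta\|^q .
\]
As $\Phi(q,s)<1$, the triangle inequality yields $\sup_n\E\|\mu_n\|^q<\infty$.

For each $\xi$, we have $\widehat\mu_n(\xi)\to\widehat\mu(\xi)$ a.s.\ by martingale convergence. By Fubini's theorem, almost surely this holds for almost every $\xi$. Fatou's lemma now gives $\E\|\mu\|^q<\infty$.
\end{proof}

\section{Optimality of the exponent}\label{sec-upper}

In this section we fix $s$ and $p$ satisfying the hypothesis of Proposition~\ref{prop-upper}. We write $\|\cdot\|=\|\cdot\|_{s,p}$ and $\alpha=\alpha(s)$.

\subsection{A zero-one law}

\begin{proof}[Proof of Proposition~\ref{prop-upper}(a)]
Let $\mathcal V$ be the subspace of finite signed measures on $K$ with finite norm. Let $c$ be the supremum of $\PP(\mu\in\nu+\mathcal V)$ over all cosets $\nu+\mathcal V$.

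On $\{Z_n>0\}$, choose in an $\F_n$-measurable way a word $u$ of length $n$ with $W_u>0$. Condition on $\F_n$ and on the $\mu^{(v)}$ with $|v|=n$, $v\ne u$. By \eqref{self-sim} and \eqref{scaling}, any two values of $\mu^{(u)}$ for which $\mu\in\mathcal V$ differ by an element of $\mathcal V$. Hence
\[
\PP(\mu\in\mathcal V\,|\,\F_n)\le c\quad\text{on }\{Z_n>0\}\supset\{\mu\ne0\}.
\]
The left side tends a.s.\ to the indicator of $\{\mu\in\mathcal V\}$, so the hypothesis forces $c=1$. At most one coset has probability greater than $1/2$. Therefore some coset has probability $1$, and it is $\mathcal V$ because $\PP(\mu\in\mathcal V)>0$.

Next, the words with $W_u>0$ form a Galton--Watson tree with offspring mean $\Phi(0,s)$. If this mean were at most $1$, the tree would be finite or a single ray. Then $\mu$ would be a multiple of a Dirac mass, and its norm would be infinite on $\{\mu\ne0\}$. So $\Phi(0,s)>1$. For $0<q\le1$, subadditivity gives
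\[
0<\E Z^q\le\liminf_n\E Z_n^q\le\liminf_n\Phi(q,0)^n .
\]
Thus $\Phi(q,0)\ge1$, and $\Phi(q,s)>1$ since all $r_i<1$. This proves $\alpha>1$.
\end{proof}

\subsection{Counting large weights}

The next lemma is a form of the classical embedded Galton--Watson argument for branching random walks; compare Biggins \cite{Biggins}.

\begin{lemma}\label{lem-count}
Let $0<\gamma<\alpha$. There exist $\ell\in\N$, $a\in(0,1)$, $m>a^{-\gamma}$ and $c>0$ such that for all $n\ge1$,
\[
\PP\big(\#\{u:|u|=n\ell,\ T_u\ge a^n\}\ge c\,m^n\big)\ge c .
\]
\end{lemma}

\begin{proof}
Prune the tree by keeping a child $ui$ of a kept word $u$ only if $i\le k$ and $1/k\le T_{ui}/T_u\le k$. Let $\Phi_k(q)=\E\sum_{i\text{ kept}}T_i^q$. These functions are smooth and increase to $\Phi(\cdot,s)$, which exceeds $1$ on $[0,\gamma]$. By compactness, we can fix $k$ so that $\Lambda=\log\Phi_k$ is positive on $[0,\gamma]$.

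Let $q_0$ minimize $\Lambda$ on $[0,\gamma]$, and put $y=\Lambda'(q_0)$. If $y<0$ then $q_0=\gamma$, and if $y>0$ then $q_0=0$. In all cases,
\[
q_0y=\gamma\min(y,0).
\]
Fix $\varepsilon>0$ with $2\gamma\varepsilon<\Lambda(q_0)$. Call a kept word $u$ of length $\ell$ \emph{good} if $|\log T_u-\ell y|\le\ell\varepsilon$, and let $m$ be the expected number of good words. The measure
\[
e^{-\ell\Lambda(q_0)}\,\E\sum_{|u|=\ell,\ u\text{ kept}}T_u^{q_0}\,\delta_{\log T_u}
\]
is the law of a sum of $\ell$ bounded i.i.d.\ variables with mean $y$. By the law of large numbers, for large $\ell$,
\[
m\ge\tfrac12\exp\big(\ell(\Lambda(q_0)-q_0y-\gamma\varepsilon)\big).
\]
Good words satisfy $T_u\ge a:=\exp(\ell(\min(y,0)-\varepsilon))$. Since $a^{-\gamma}=\exp(\ell(-q_0y+\gamma\varepsilon))$, we have $m>a^{-\gamma}>1$ for large $\ell$.

Repeating the selection in the subtree of each good word gives a supercritical Galton--Watson process $(N_n)$ with bounded offspring and mean $m$. The sequence $N_n/m^n$ has mean $1$ and is bounded in $L^2$. The Paley--Zygmund inequality completes the proof.
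\end{proof}

\subsection{Moments of the norm}

Part (b) is a vector-valued counterpart of the tail bounds for fixed points of the smoothing transform \cite{DL}.

\begin{proof}[Proof of Proposition~\ref{prop-upper}(b)]
Take $\ell,a,m,c$ from Lemma~\ref{lem-count}. By (a), we can choose $x>0$ with $4\PP(\|\mu\|>x/2)\le c/2$. Fix $n$. For $|u|=n\ell$, let $\eta_u=\mu^{(u)}-\tilde\mu^{(u)}$, where the $\tilde\mu^{(u)}$ are further independent copies of $\mu$. Then
\[
\Sigma=\sum_{|u|=n\ell}W_u\,S_u\eta_u
\]
is the difference of two measures with the law of $\mu$. Hence $\PP(\|\Sigma\|>x)\le c/4$.

Enumerate the words of length $n\ell$, and let $E_u$ be the event that $u$ is the first one with $T_u\|\eta_u\|>x$. Changing the signs of all $\eta_v$ with $v\neq u$ preserves $E_u$ and the joint law. It turns $\Sigma$ into a sum $\Sigma'$ with $\Sigma+\Sigma'=2W_uS_u\eta_u$. On $E_u$, one of $\Sigma,\Sigma'$ therefore has norm greater than $x$, so $\PP(E_u)\le2\PP(E_u,\ \|\Sigma\|>x)$. Summing over $u$ gives L\'evy's inequality
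\[
\PP\Big(\sup_{|u|=n\ell}T_u\|\eta_u\|>x\Big)\le2\PP(\|\Sigma\|>x)\le c/2 .
\]

Let $\eta$ be the difference of two independent copies of $\mu$, and let $h_n=\PP(\|\eta\|>xa^{-n})$. The $\eta_u$ are independent copies of $\eta$, independent of $\F_{n\ell}$. By Lemma~\ref{lem-count}, the left side above is at least $c(1-\exp(-cm^nh_n))$. Hence $h_n\le m^{-n}(\log2)/c$. Since $m>a^{-\gamma}$, it follows that $\E\|\eta\|^\gamma<\infty$.

By Fubini's theorem and (a), there is a fixed measure $\nu$ with $\|\nu\|<\infty$ and $\E\|\mu-\nu\|^\gamma<\infty$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-upper}(c)]
Let $p=2$ and suppose that $\alpha>2$. By (b), $\E\|\mu\|^2<\infty$, and then $\E Z^2<\infty$ by Lemma~\ref{lem-norms}. Thus $V=\E\|\mu-\bmu\|^2$ is finite, and it is positive because $\mu$ is not deterministic. In the decomposition
\[
\mu-\bmu=(\mu_1-\bmu)+\sum_iW_i\,S_i(\mu^{(i)}-\bmu),
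\]
the terms of the sum are independent and centered given $\F_1$. Take second moments at each frequency and integrate. By \eqref{scaling},
\[
V=\E\|\mu_1-\bmu\|^2+\Phi(2,s)\,V .
\]
So $\Phi(2,s)\le1$, which contradicts $\alpha>2$.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $p=2/\theta$.

\emph{Lower bound.} For $\theta>0$, Proposition~\ref{prop-lower} gives $\dim_F^\theta\mu\ge D_\theta$ a.s. For $\theta=0$, let $(q,s)$ satisfy the two conditions in the definition of $D_0$. By Lemma~\ref{lem-norms}(i), Proposition~\ref{prop-lower} applies to $(q,s',p')$ whenever $0<s'<s$ and $2\le p'<\infty$. Lemma~\ref{lem-norms}(ii) then gives $\dim_F\mu\ge s'-2d/p'$ a.s. Let $s'\uparrow s$ and $p'\to\infty$.

\emph{Upper bound.} Let $s>0$ satisfy $\PP(\mu\ne0,\ \dim_F^\theta\mu>s)>0$. We must show that $s\le D_\theta$. By Lemma~\ref{lem-norms}(i), the hypothesis of Proposition~\ref{prop-upper} holds both for $(s,p)$ and for $(s,2)$. Hence $\alpha=\alpha(s)\in(1,2]$ and $\Phi(\alpha,s)\le1$. For $\lambda\in(0,1)$, put
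\[
q=1-\lambda+\lambda\alpha\in(1,\alpha),\qquad s_\lambda=\lambda\alpha s/q<s .
\]
H\"older's inequality gives
\[
\Phi(q,s_\lambda)\le\Phi(1,0)^{1-\lambda}\,\Phi(\alpha,s)^\lambda\le1 .
\]
Let $0<s'<s_\lambda$. Then $\Phi(q,s')<1$, since all $r_i<1$. By Lemma~\ref{lem-norms}(i), conditional Jensen's inequality and Proposition~\ref{prop-upper}(b),
\[
\E\|\mu_1\|_{s',p}^q\lesssim\E\|\mu_1\|_{s,p}^q\le\E\|\mu\|_{s,p}^q<\infty .
\]
Thus $s_\lambda\le D_\theta$. Letting $\lambda\uparrow1$ gives $s\le D_\theta$.

\emph{Bounded branching.} If at most $B$ weights are non-zero, then
\[
\|\bmu\|_{s,p}^q\le\E\|\mu_1\|_{s,p}^q\le\|\bmu\|_{s,p}^q\,\E\Big(\sum_iT_i\Big)^q\le B^{q-1}\Phi(q,s)\|\bmu\|_{s,p}^q .
\]
So, when $\Phi(q,s)<1$, the second condition in the definition of $D_\theta$ is equivalent to $\|\bmu\|_{s,p}<\infty$. Both conditions persist when $s$ decreases. Hence $D_\theta=\min\{\dim_F^\theta\bmu,D\}$.
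\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cube}]
The expression for $D$ follows from $\Phi(q,s)=b^{qs/2}\E\sum_iW_i^q$. If all $\E W_i$ equal $b^{-d}$, then $\bmu$ is Lebesgue measure on the cube. The measure $\mu$ is not deterministic because $\mu_1$ is not. We have
\[
|\widehat\bmu(\xi)|=\prod_{j=1}^d\Big|\frac{\sin\pi\xi_j}{\pi\xi_j}\Big| .
\]
On the shell $R\le|\xi|_\infty\le2R$, with $R$ large, this function has supremum $\asymp R^{-1}$, and its $p$-th power has integral $\asymp R^{1-p}$ for $2\le p<\infty$. Hence $\dim_F^\theta\bmu=2+(d-1)\theta$, and \eqref{main-formula} applies.

Otherwise $\bmu$ is not Lebesgue measure on the cube, so $\widehat\bmu(k)\ne0$ for some $k\in\Z^d\setminus\{0\}$. The equation for $\bmu$ gives $\widehat\bmu(b^nk)=\widehat\bmu(k)$ for all $n$. Thus $\dim_F\bmu=0$, and the claim follows whether or not $\mu$ is deterministic.
\end{proof}

\section{Fourier decay of the mean measure}\label{sec-mean}

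\subsection{Products of dispersed variables}

We need the following form of Bourgain's theorem on multiplicative convolutions \cite{Bourgain}, due to Orponen, de Saxc\'e and Shmerkin \cite{OSS}.

\medskip
\emph{Let $\nu$ be a probability measure on $[-1,1]$ with $\iint|x-y|^{-a}d\nu(x)d\nu(y)<\infty$, where $0<a\le1$. If $ka>1$, then the product of $k$ independent variables of law $\nu$ has polynomial Fourier decay.}
\medskip

We also use two elementary facts. First, both classes of dispersed measures are stable under finite-mass countable sums and under multiplicative convolution with a finite measure on $(0,1)$. For Rajchman measures this follows from dominated convergence. Second, both classes are stable under passing to an absolutely continuous measure. For Rajchman measures, approximate the density in $L^1$ by trigonometric polynomials. In particular, dispersed measures have no atoms.

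\begin{lemma}\label{lem-product}
Let $\rho_1,\rho_2,\dots$ be i.i.d.\ with a dispersed law $\kappa$, and set
\[
\beta_k=\limsup_{|\xi|\to\infty}|\E\,e(\xi\rho_1\cdots\rho_k)| .
\]
Then $\beta_k^{1/k}\to0$.
\end{lemma}

\begin{proof}
If $\kappa$ is Rajchman, then $\beta_k=0$. Otherwise $\kappa$ charges no set of dimension zero. By the Vitali covering lemma, the points where $\kappa$ has lower local dimension zero form such a set. So, given $\varepsilon\in(0,1)$, for some large $j$ the set
\[
E=\{x:\ \kappa(B(x,\delta))\le\delta^{2/j}\text{ for all }\delta<1/j\}
\]
has $\kappa(E)\ge1-\varepsilon$. The measure $\kappa|_E$ has finite energy of order $1/j$.

Condition on which of $\rho_1,\dots,\rho_k$ lie in $E$. If more than $j$ of them do, the conditional law of the product is Rajchman by the theorem above. The remaining event has probability at most $2^k\varepsilon^{k-j}$. Hence $\limsup_k\beta_k^{1/k}\le2\varepsilon$.
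\end{proof}

\subsection{A stopped equation}

Assume the hypotheses of Theorem~\ref{thm-grid}, and fix $s>0$ and $q\in(1,2]$ with $\Phi:=\Phi(q,s)<1$. Our aim is to show that
\[
f(\xi)=|\xi|^{s/2}\,\widehat\bmu(\xi)
\]
is bounded. Identify an affine map $g(x)=rx+t$ with the point $(r,t)=(r(g),t(g))$. The measure $\sigma=\E\sum_iT_i\delta_{S_i}$ is finite, because the branching is bounded and $\Phi<\infty$. Its $r$-marginal is equivalent to $\varrho$, so $\sigma$ has no atoms. The equation for $\bmu$ becomes
\begin{equation}\label{eq-f}
f(\xi)=\int e(\xi t)\,f(r\xi)\,d\sigma(r,t).
\end{equation}
For $w,w'\in\R$, the set $L(w,w')=\{g:g(w')=w\}$ is a line in the $(r,t)$-plane. The measure $\sigma$ may charge such lines. In the Dubins--Freedman model it is carried by $L(0,0)\cup L(1,1)$. We first remove this feature.

\begin{lemma}\label{lem-stop}
Equation \eqref{eq-f} also holds with $\sigma$ replaced by a finite measure $\Gamma$ on $(0,1)\times\R$ whose $r$-marginal is dispersed and which charges no line $L(w,w')$.
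\end{lemma}

\begin{proof}
Put $A(w,w')=\sigma(L(w,w'))$. Distinct lines meet in at most one point and $\sigma$ has no atoms, so $\sum_{w,w'}A(w,w')<\infty$. We may thus view $A$ as a matrix indexed by a countable set. As an operator on $\ell^1$, it is the norm limit of its restrictions $A_J$ to finite index sets $J$.

\emph{The spectral radius of $A$ is less than $1$.} Two increasing affine contractions of $[0,1]$ with a common fixed point have images whose interiors meet. So a given $w$ is fixed by at most one $S_u$ with $|u|=n$ and $W_u>0$. Consequently,
\begin{align*}
A^n(w,w)&\le\sigma^{\otimes n}\{(g_1,\dots,g_n):g_1\cdots g_n(w)=w\}\\
&=\E\sum_{|u|=n}T_u\mathbf 1_{\{S_u(w)=w\}}\le\E\max_{|u|=n}T_u\le\Phi^{n/q}.
\end{align*}
The spectral radius of $A_J$ is $\limsup_n(\operatorname{tr}A_J^n)^{1/n}\le\Phi^{1/q}$. The operator $A$ is compact, so each non-zero point of its spectrum is isolated. By continuity of the Riesz projection, such a point is a limit of eigenvalues of the $A_J$. Hence $A$ has spectral radius at most $\Phi^{1/q}<1$. Applying its powers to the $\ell^1$ vector of row sums of $A$, we obtain
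\begin{equation}\label{sum-A}
\sum_{n\ge1}\sum_{w,w'}A^n(w,w')<\infty .
\end{equation}

\emph{Definition of $\Gamma$.} Call a sequence $(g_1,\dots,g_n)$ \emph{linked} if there are $w_0,\dots,w_n$ such that $g_j\in L(w_{j-1},w_j)$ and $A(w_{j-1},w_j)>0$ for all $j$. The empty sequence is linked, and so is every prefix of a linked sequence. Consider the composition map $(g_1,\dots,g_n)\mapsto g_1\cdots g_n$. Let $R_n$ be the image of $\sigma^{\otimes n}$ restricted to linked sequences. Let $\Gamma_n$ be the image of $\sigma^{\otimes n}$ restricted to unlinked sequences whose prefix of length $n-1$ is linked.

The mass of $R_n$ is at most $\sum_{w,w'}A^n(w,w')$, and the mass of $\Gamma_{n+1}$ is at most that of $R_n$ times that of $\sigma$. By \eqref{sum-A}, the measure $\Gamma=\sum_{n\ge1}\Gamma_n$ is finite. By induction, \eqref{eq-f} holds with $\Gamma_1+\dots+\Gamma_n+R_n$ in place of $\sigma$. Since $|f(r\xi)|\le|\xi|^{s/2}$ and the mass of $R_n$ tends to $0$, it holds with $\Gamma$. The $r$-marginal of $\Gamma_n$ is absolutely continuous with respect to the $n$-th multiplicative convolution power of $\varrho$. So the $r$-marginal of $\Gamma$ is dispersed.

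\emph{$\Gamma$ charges no line.} Fix $w,w'$. Suppose that $g_1\cdots g_n(w')=w$, and set
\[
w_j=g_{j+1}\cdots g_n(w')=(g_1\cdots g_j)^{-1}(w).
\]
Then $g_j$ lies on the line $L(w_{j-1},w_j)$, which is determined by the maps $g_i$ with $i\ne j$. By Fubini's theorem, the sequences for which this line is $\sigma$-null for some $j$ form a $\sigma^{\otimes n}$-null set. Thus almost every sequence with $g_1\cdots g_n\in L(w,w')$ is linked, and $\Gamma_n(L(w,w'))=0$.
\end{proof}

\subsection{Averaging over permutations}

Let $M$ be the total mass of $\Gamma$. It is positive because $f\not\equiv0$. Let $G_1,G_2,\dots$ be i.i.d.\ with law $\Gamma/M$. Grouping compositions with equal ratios is a familiar device for self-similar measures; see Saglietti--Shmerkin--Solomyak \cite{SSS} and Baker--Banaji \cite{BB}. Here the groups have factorial size.

\begin{lemma}\label{lem-distinct}
Almost surely, the $k!$ maps $G_{\pi(1)}\cdots G_{\pi(k)}$, $\pi\in\mathfrak S_k$, have pairwise distinct translation parts.
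\end{lemma}

\begin{proof}
These maps have the same ratio, so equal translation parts mean equal maps. Fix two distinct permutations and cancel their common prefix. Equality then reads
\[
GP=P'GP'',
\]
where $G$ is one of the $G_j$, the maps $P,P',P''$ are compositions of the others, and $P'$ is a non-empty composition. Evaluating at $0$ gives
\[
(1-r(P'))\,t(G)+\big(P(0)-r(P')P''(0)\big)\,r(G)=t(P').
\]
Since $r(P')<1$, this places $G$ on a line $L(w,w')$ that is independent of $G$. By Lemma~\ref{lem-stop}, this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-grid}]
Let $H=G_1\cdots G_k$ and $H'=G_{k+1}\cdots G_{2k}$. Iterating the equation of Lemma~\ref{lem-stop} gives
\[
f(\xi)=M^{2k}\,\E\Big[e\big(\xi t(H)\big)\,e\big(\xi r(H)t(H')\big)\,f\big(r(H)r(H')\xi\big)\Big].
\]
Permuting the factors of $H'$ changes neither the expectation nor $r(H')$. Let $t_\pi$, $\pi\in\mathfrak S_k$, be the translation parts obtained in this way, and put $\psi(\zeta)=\frac1{k!}\sum_\pi e(\zeta t_\pi)$. Averaging over $\pi$ gives
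\begin{equation}\label{contraction}
|f(\xi)|\le M^{2k}\,\E|\psi(r(H)\xi)|\cdot\sup_{|\zeta|\le|\xi|}|f(\zeta)| .
\end{equation}
Let $\phi(\zeta)=\E\,e(\zeta r(H))$. Since $H$ is independent of the $t_\pi$,
\[
\E|\psi(r(H)\xi)|^2=\frac1{k!}+\frac1{(k!)^2}\sum_{\pi\ne\pi'}\E\,\phi\big(\xi(t_\pi-t_{\pi'})\big).
\]
By Lemma~\ref{lem-distinct} and the reverse Fatou lemma, the upper limit of this quantity as $|\xi|\to\infty$ is at most $1/k!+\beta_k$. Here $\beta_k$ is as in Lemma~\ref{lem-product}, with $\rho_j=r(G_j)$. That lemma allows us to fix $k$ with
\[
M^{2k}\,(1/k!+\beta_k)^{1/2}<1/2 .
\]
By \eqref{contraction}, there is $\xi_0$ such that $|f(\xi)|\le\frac12\sup_{|\zeta|\le|\xi|}|f(\zeta)|$ whenever $|\xi|>\xi_0$. So the maximum of the continuous function $|f|$ on any interval $[-R,R]$ is attained in $[-\xi_0,\xi_0]$. Thus $f$ is bounded, and $\dim_F\bmu\ge s$.

This proves $\dim_F\bmu\ge D$. By Lemma~\ref{lem-norms}(i), the Fourier spectrum is non-decreasing in $\theta$. The last assertion therefore follows from \eqref{main-formula} at $\theta=0$ and $\theta=1$.
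\end{proof}

\section{Random homeomorphisms}\label{sec-homeo}

\subsection{Proof of Corollary \ref{cor-DF}}

We first check that $\mu$ is not deterministic. If it were, then a.s.\ $F(Xt)=YF(t)$ for all $t\in[0,1]$. Hence
\[
a=\frac{\log Y}{\log X}=\lim_{t\to0}\frac{\log F(t)}{\log t}
\]
would be deterministic. The same would hold for $a'=\log(1-Y)/\log(1-X)$. So $X$ would solve
\[
x^a+(1-x)^{a'}=1 .
\]
A solution in $(0,1)$ requires either $a=a'=1$ or $(a-1)(a'-1)<0$. In the first case $X=Y$ a.s. In the second case, the derivative of the left side vanishes only where the strictly log-concave function $x^{|a-1|}(1-x)^{|a'-1|}$ takes a prescribed value, hence at most twice. Since $0$ and $1$ are solutions, Rolle's theorem leaves at most one solution in $(0,1)$, and $(X,Y)$ is constant. Both cases are excluded, so Theorem~\ref{main-thm} applies.

The ratio law is absolutely continuous with respect to the sum of the laws of $X$ and $1-X$. It is therefore dispersed when the law of $X$ is, and Theorem~\ref{thm-grid} applies in that case.

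If $\E[Y\,|\,X]=X$, then Lebesgue measure solves the equation for $\bmu$, so $\dim_F\bmu=2$. Moreover $D\le1$. Indeed, let $s\ge1$, $q\in(1,2]$ and $q'=q/(q-1)\ge2$. Since $r_1+r_2=1$,
\[
1=\E\sum_iT_ir_i^{s/2}\le\Phi(q,s)^{1/q}\Big(\E\sum_ir_i^{sq'/2}\Big)^{1/q'}\le\Phi(q,s)^{1/q}.
\]

In the three examples, $\Phi(q,s)<1$ is equivalent to $s<2\tau(q)/q$, where $\tau(q)$ is respectively
\[
\log_2\frac{q+1}2,\qquad 1-2^{1-q},\qquad\frac{q-1}{q+1}.
\]
Each function is concave and satisfies $2\tau'(2)>\tau(2)$. Hence $\tau(q)/q$ increases on $[1,2]$, and $D=\tau(2)$. \qed

\subsection{Proof of Proposition \ref{prop-generic}}

The proof uses arithmetic resonance, in the spirit of Erd\H{o}s's argument for Pisot numbers \cite{Erdos}. For other self-similar measures with slow decay, see Baker--Banaji \cite{BB2}.

The bound on $D$ follows from $\Phi(2,s)\le3^s/2$. For $\varrho\in\mathcal P$, let $\bmu_\varrho$ be the mean measure for the base point $(X,1/2)$, where $X$ has law $\varrho$. By symmetry, $\bmu_\varrho$ is the law of $\lim_ng_1\cdots g_n(0)$, where
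\[
g_j(z)=X_jz+\epsilon_j(1-X_j).
\]
Here the $X_j$ have law $\varrho$, the $\epsilon_j$ are uniform on $\{0,1\}$, and all are independent. The contractions are uniform, so $\widehat\bmu_\varrho(\xi)$ is continuous in $\varrho$. Hence
\[
\mathcal G=\{\varrho:\dim_F\bmu_\varrho=0\}=\bigcap_{j\ge1}\ \bigcup_{\xi>j}\ \{\varrho:|\widehat\bmu_\varrho(\xi)|>\xi^{-1/j}\}
\]
is a $G_\delta$ set. The non-atomic laws form a dense $G_\delta$ in $\mathcal P$. By Baire's theorem and Corollary~\ref{cor-DF}, it suffices to show that $\mathcal G$ is dense.

\emph{Approximation.} Fix $\varrho\ne\delta_{1/2}$ in $\mathcal P$. For each integer $N\ge2$, choose $\varrho_N\in\mathcal P$ carried by $N^{-1}\Z$, in such a way that $\varrho_N\to\varrho$. Start a Markov chain at a large integer $N_0=L$, and let $N_{j+1}/N_j$ have conditional law $\varrho_{N_j}$. The chain is integer-valued and strictly decreasing. It reaches $1$ at a time $\tau$ with $\log_3L\le\tau\le L$. Put
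\[
\varrho'=\frac1{\E\tau}\,\E\sum_{j<\tau}\varrho_{N_j}\in\mathcal P .
\]
Each $\varrho_N$ has weight at most $1/\E\tau$ in this average, so $\varrho'\to\varrho$ as $L\to\infty$. We show that $\varrho'\in\mathcal G$ whenever $\varrho'\ne\delta_{1/2}$.

The law $\varrho'$ is carried by fractions with numerator and denominator at most $L$. Let $v_p$ denote the valuation at a prime $p$. Telescoping along the chain gives
\begin{equation}\label{drift}
\int v_p\,d\varrho'=-\frac{v_p(L)}{\E\tau},\qquad\int\log x\,d\varrho'(x)=-\frac{\log L}{\E\tau}.
\end{equation}

\emph{Resonance.} From now on the $X_j$ have law $\varrho'$, and $\nu=\bmu_{\varrho'}$. For large $n$, set
\[
\ell=\lfloor n\,\E\tau\rfloor,\qquad k=\lceil n^{2/3}\rceil,\qquad Q=L^n(L!)^k .
\]
By \eqref{drift} and Kolmogorov's maximal inequality, with probability at least $1/2$ we have $X_1\cdots X_\ell\le2^kL^{-n}$ and
\[
v_p(X_1\cdots X_j)\ge-n\,v_p(L)-k\quad\text{for all $j\le\ell$ and all primes $p\le L$}.
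\]
On this event, $QX_1\cdots X_j$ is an integer for $0\le j\le\ell$. Since
\[
g_1\cdots g_\ell(z)=\sum_{j=1}^\ell\epsilon_j\,(X_1\cdots X_{j-1}-X_1\cdots X_j)+X_1\cdots X_\ell\,z,
\]
the stationarity of $\nu$ gives, for every $\delta>0$,
\begin{equation}\label{resonance}
\tfrac12\,\nu([0,\delta])\le\nu\big\{z:\ Qz\in\Z+[0,(2\cdot L!)^k\delta]\big\}.
\end{equation}

Suppose that $|\widehat\nu(\xi)|\lesssim|\xi|^{-c}$ for some $c>0$. By the Erd\H{o}s--Tur\'an inequality, the right side of \eqref{resonance} is at most
\[
(2\cdot L!)^k\delta+C\sum_{h\ge1}\frac{|\widehat\nu(hQ)|}{h}\le(2\cdot L!)^k\delta+C'Q^{-c}.
\]
Taking $\delta=L^{-cn}$ gives $\nu([0,L^{-cn}])\le L^{-cn+o(n)}$. Hence $I_a=\int z^{-a}\,d\nu(z)$ is finite for every $a\in(0,1)$. Stationarity gives $I_a\ge\frac12\E[X_1^{-a}]\,I_a$. Letting $a\uparrow1$, we obtain $\E[X_1^{-1}]\le2$.

But $X_1$ is non-constant with mean $1/2$, so $\E[X_1^{-1}]>2$ by Jensen's inequality. This contradiction shows that $\varrho'\in\mathcal G$. \qed

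\begin{thebibliography}{99}

\bibitem{AP} M. Arbeiter and N. Patzschke, \emph{Random self-similar multifractals}, Math. Nachr. 181 (1996).

\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, arXiv:2401.01241.

\bibitem{BB2} S. Baker and A. Banaji, \emph{Self-similar and self-conformal measures with slow Fourier decay}, arXiv:2602.05593.

\bibitem{BR} B. B\'ar\'any and M. Rams, \emph{Smoothness of random self-similar measures on the line and the existence of interior points}, arXiv:2412.06008.

\bibitem{Biggins} J. D. Biggins, \emph{Chernoff's theorem in the branching random walk}, J. Appl. Probab. 14 (1977).

\bibitem{Bluhm} C. Bluhm, \emph{Random recursive construction of Salem sets}, Ark. Mat. 34 (1996).

\bibitem{Bourgain} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010).

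\bibitem{Cai} Y. Cai, G. Cheng, X. Fang, M. Li, H. Qu and C. Xiao, \emph{Exact Fourier dimensions of dyadic Mandelbrot cascades under minimal integrability}, arXiv:2606.08683.

\bibitem{CLS} C. Chen, B. Li and V. Suomala, \emph{Fourier dimension of Mandelbrot multiplicative cascades}, arXiv:2409.13455.

\bibitem{CHQW24} X. Chen, Y. Han, Y. Qiu and Z. Wang, \emph{Harmonic analysis of Mandelbrot cascades -- in the context of vector-valued martingales}, preprint, 2024.

\bibitem{CHQW} X. Chen, Y. Han, Y. Qiu and Z. Wang, \emph{Microcanonical cascades and random homeomorphisms}, arXiv:2505.16405.

\bibitem{DF} L. E. Dubins and D. A. Freedman, \emph{Random distribution functions}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, 1967.

\bibitem{DL} R. Durrett and T. M. Liggett, \emph{Fixed points of the smoothing transformation}, Z. Wahrsch. Verw. Gebiete 64 (1983).

\bibitem{Erdos} P. Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. 61 (1939).

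\bibitem{Fang} X. Fang, \emph{Fourier dimensions of Mandelbrot cascades under minimal integrability}, arXiv:2606.08703.

\bibitem{Fraser} J. M. Fraser, \emph{The Fourier spectrum and sumset type problems}, Math. Ann. 390 (2024).

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LQT} Z. Lin, Y. Qiu and M. Tan, \emph{Harmonic analysis of multiplicative chaos Part II: a unified approach to Fourier dimensions}, arXiv:2505.03298.

\bibitem{MW} R. D. Mauldin and S. C. Williams, \emph{Random recursive constructions: asymptotic geometric and topological properties}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{SSS} S. Saglietti, P. Shmerkin and B. Solomyak, \emph{Absolute continuity of non-homogeneous self-similar measures}, Adv. Math. 335 (2018).

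\bibitem{Varju} P. P. Varj\'u, \emph{Self-similar sets and measures on the line}, arXiv:2109.10629.

\end{thebibliography}
\end{document}
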